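\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Maximally Recoverable LRCs: A short proof of the field size lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distributed storage systems use Local Reconstruction Codes (LRCs) to repair
common failures cheaply. Such a code has $n$ symbols from $\F_q$, arranged in
$g$ groups of size $r$, with $a$ parity checks on each group and $h$ heavy
checks on the whole word. It is Maximally Recoverable (MR) if it survives $a$
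erasures in every group together with any $h$ others. Gopi, Guruswami and
Yekhanin proved that, for fixed $a$ and $h\ge2$ and any $g\ge2$, this forces
\[
q\ge\Omega_{a,h}\bigl(n\cdot r^{\min\{a,h-2t\}/t}\bigr),
\qquad t=\ceil{h/g}.
\]
They give separate arguments for many groups and for few groups, and then
modify each of them for large $a$.

We give a short, self-contained proof of the full theorem. We keep their
random hyperplane, but apply it to a product family of erasure patterns, for
which the second moment is bounded by a product. One explicit inequality then
covers all four regimes. (For $g=2$ the theorem is just the classical length
bound for MDS codes.) The same lemmas also show that two groups already force
a superlinear field size when $a\ge1$ and $h\ge3$, which answers a question
from their paper.
\end{abstract}

\section{Introduction}\label{sec:intro}

A large storage system loses single machines all the time, and many machines
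at once only rarely. Local Reconstruction Codes (LRCs) are designed for this
situation and have been used in production~\cite{HSX}. The $n$ symbols of a
codeword are split into $g$ \emph{local groups} of size $r$. Each group has
$a$ parity checks of its own, so up to $a$ lost symbols can be rebuilt inside
the group. Another $h$ \emph{heavy} checks involve all the symbols and protect
against larger failures.

The most that this layout allows is recovery from $a$ erasures per group plus
$h$ erasures in arbitrary positions. Codes that achieve this are called
Maximally Recoverable (MR), or partial MDS~\cite{CHL,BHH,GHJY}. They exist
over every sufficiently large field $\F_q$. Arithmetic becomes slower as $q$
grows, so one would like to know how small $q$ can be.

\subsection{State of the art and our results}

The general constructions of~\cite{CMST,GG} have
$q=O(\max\{g,r\})^{\min\{h,r-a\}}$. When there are few groups one can also take
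$q=O(n)^{h+(g-1)a-\ceil{h/g}}$~\cite{DG}. Fields of size $O(n)$ suffice when
$a=0$, by Reed--Solomon codes, and when $h\le2$~\cite{BHH,GGY}.

\medskip\noindent\textbf{Lower bound.}
Gopi, Guruswami and Yekhanin showed that linear size is not enough in general.
The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{GGY}}]\label{thm:main}
Fix integers $a\ge0$ and $h\ge2$. If there is an MR $(n,r,h,a,q)$-LRC with
$g=n/r\ge2$, then
\[
q\ge\Omega_{a,h}(n\cdot r^{\alpha}),\qquad
\alpha=\frac{\min\{a,\,h-2\ceil{h/g}\}}{\ceil{h/g}}.
\]
\end{theorem}

Both $r$ and $g$ are arbitrary here. For $g\ge h$ the exponent is
$\alpha=\min\{a,h-2\}$. Our proof relies on no outside results beyond basic
linear algebra and the Cauchy--Schwarz inequality.

\medskip\noindent\textbf{Two local groups.}
For $g=2$ we have $\alpha\le0$, and \cite[Section 7]{GGY} asks whether fields
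of linear size suffice in that case. As a by-product of the proof we show that
they do not, once $a\ge1$ and $h\ge3$.

\begin{theorem}\label{thm:two}
Under the hypotheses of Theorem~\ref{thm:main},
$q\ge\Omega_{a,h}\bigl(r^{1+\min\{a,h-2\}/h}\bigr)$.
\end{theorem}

\subsection{Our techniques}

The starting point comes from~\cite{GGY}. Any $a+t$ coordinates of a local
group determine a $t$-dimensional subspace of $\F_q^h$. Subspaces from
different groups whose dimensions add up to $h$ cannot lie in a common
hyperplane. But if $q$ is small, the second moment method shows that a random
hyperplane is likely to contain a subspace from any given group.

In~\cite{GGY} this plan is carried out twice. For $g\ge h$ the proof goes
through an incidence lemma for points in projective space. For $g<h$ it uses
subspaces of dimensions $\floor{h/g}$ and $\ceil{h/g}$, a rank computation in
several cases to find how they intersect, an asymptotic expansion of the second
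moment, and a union bound. Each argument is then modified for
$a>h-2\ceil{h/g}$. Three changes let us do without most of this.

\begin{itemize}
\item \emph{A product family.} Instead of all sets of size $a+t$, we use the
sets that consist of a fixed core and one coordinate from each of $m$ blocks of
size $s$. If two such sets agree in $\ell$ blocks, their subspaces meet in
dimension at most $\ell t/m$. This bound is linear in $\ell$ and the blocks are
independent, so the normalized second moment is at most $(1+q^{t/m}/s)^m$.
There is no sum over intersection sizes to estimate, and the exponent
$m/t=1+\alpha$ can be read off.

\item \emph{One average over the groups.} We use the same dimension
$t=\ceil{h/g}$ in every group and count the groups served by a random
hyperplane. Since $gt>h-1$, this works whether $g$ is large or small. Nothing
has to hold with probability $1-o(1)$.

\item \emph{No bases.} We view all the subspaces of a group as images, under a
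single map, of spaces of local codewords with prescribed support. Those spaces
intersect as their supports do, so the rank computation is not needed.
\end{itemize}

\subsection{Related work}

The subspaces we use, and the two properties in Lemma~\ref{lem:spaces}, appear
in matrix form in \cite[Claims A.2 and A.3]{GGY}. That paper credits Madhu
Sudan with the use of pairwise independence for random hyperplanes, and
Parikshit Gopalan with the idea of a common core when $a$ is large. We use both
ideas. Lemma~\ref{lem:cover} is the Chung--Erd\H{o}s inequality~\cite{CE}
specialized to subspaces.

The argument of~\cite{GGY} has since been adapted to codes with hierarchical
locality~\cite{SNL} and with availability~\cite{ML}; see~\cite{BG} for a recent
survey of the area. We know of no earlier proof of Theorem~\ref{thm:main} other
than the original. The work closest to Theorem~\ref{thm:two} is that of Shi,
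Qiu and Fang~\cite{SQF}. They count non-incident points and hyperplanes to get
a bound $\Omega_k(n^{2-2/k})$ for certain convolutional codes of dimension $k$.
Section~\ref{sec:two} is a count of the same kind, and gives the corresponding
exponent $2-2/h$ when $a\ge h-2$.

\subsection{Organization}

Section~\ref{sec:prelim} defines the codes and their subspaces.
Section~\ref{sec:lower} proves Theorem~\ref{thm:main}. Section~\ref{sec:two},
on which that proof does not depend, proves Theorem~\ref{thm:two}.
Section~\ref{sec:open} lists two questions.

\section{Preliminaries}\label{sec:prelim}

We write $[r]=\{1,\dots,r\}$. A \emph{hyperplane} is a linear subspace of
$\F_q^h$ of dimension $h-1$. We describe codes by their parity checks, as
in~\cite[Section 2]{GGY}.

\begin{definition}\label{def:mr}
Let $n=gr$, $0\le a<r$ and $h\le g(r-a)$. An $(n,r,h,a,q)$-LRC is given by
matrices $A_i\in\F_q^{a\times r}$ and $B_i\in\F_q^{h\times r}$ for $i\in[g]$,
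where any $a$ columns of each $A_i$ are linearly independent. Its codewords are
the tuples $(v_1,\dots,v_g)\in(\F_q^r)^g$ with
\[
A_1v_1=\dots=A_gv_g=0,\qquad B_1v_1+\dots+B_gv_g=0.
\]
The code is MR if every set of $ag+h$ coordinates with at least $a$ in each
group is correctable, that is, contains the support of no nonzero codeword.
\end{definition}

Fix an MR LRC. The \emph{excess} of a set $S\subseteq[r]$ is
$e(S)=\max\{|S|-a,0\}$. For $i\in[g]$ put
\[
L_i(S)=\{v\in\F_q^r: A_iv=0,\ \operatorname{supp}(v)\subseteq S\},
\qquad V_i(S)=B_iL_i(S)\subseteq\F_q^h.
\]
The condition on $A_i$ gives $\dim L_i(S)=e(S)$. If $\sum_ie(S_i)\le h$, then
$S_1,\dots,S_g$ can be enlarged to one of the correctable sets in
Definition~\ref{def:mr}. Hence
\begin{equation}\label{eq:inj}
(v_1,\dots,v_g)\mapsto\sum_iB_iv_i\quad
\text{is injective on }\prod_iL_i(S_i)\quad\text{if }\sum_ie(S_i)\le h.
\end{equation}

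\begin{lemma}\label{lem:spaces}
In an MR LRC the following hold.
\begin{enumerate}
\item[(i)] If $|S\cup T|\le a+h$, then $\dim(V_i(S)\cap V_i(T))=e(S\cap T)$.
In particular, $\dim V_i(S)=e(S)$ if $|S|\le a+h$.
\item[(ii)] If $\sum_ie(S_i)\ge h$, then $V_1(S_1)+\dots+V_g(S_g)=\F_q^h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By~\eqref{eq:inj} with the other sets empty, $B_i$ is injective on
$L_i(S\cup T)$. It therefore maps $L_i(S)\cap L_i(T)=L_i(S\cap T)$
isomorphically onto $V_i(S)\cap V_i(T)$.

(ii) Delete elements one at a time until the total excess is $h$. The map
in~\eqref{eq:inj} is then an injection between spaces of dimension $h$, so it
is onto.
\end{proof}

\section{The lower bound}\label{sec:lower}

We first show that if the members of a family of subspaces have small
intersections on average, then many hyperplanes contain a member.

\begin{lemma}\label{lem:cover}
Let $(V_x)_{x\in X}$ be a nonempty finite family of $t$-dimensional subspaces
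of $\F_q^h$, with $t<h$. Let $K=\E_{x,y}|V_x\cap V_y|$, where $x,y\in X$ are
independent and uniform. Then a uniformly random hyperplane contains some
$V_x$ with probability at least $1/(2K-1)$.
\end{lemma}

\begin{proof}
A uniformly random linear form $f$ on $\F_q^h$ vanishes on a subspace $W$ with
probability $1/|W|$. So the fraction $Z(f)$ of indices $x$ for which $f$
vanishes on $V_x$ satisfies
\[
\E Z=q^{-t},\qquad \E Z^2=\E_{x,y}\frac1{|V_x+V_y|}=Kq^{-2t}.
\]
By Cauchy--Schwarz, the number $u$ of forms with $Z(f)>0$ is at least $q^h/K$.
It remains to discard the zero form. We have $K\ge1$, and $u\ge2$ because
$t<h$. Thus
\[
(2K-1)(u-1)=Ku-1+(K-1)(u-2)\ge q^h-1.
\]
The probability in the statement is $(u-1)/(q^h-1)$.
\end{proof}

Applying the lemma in every group gives the main inequality.

\begin{proposition}\label{prop:main}
Suppose there is an MR $(n,r,h,a,q)$-LRC with $h\ge2$ and $g\ge3$. Put
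\[
t=\ceil{h/g},\qquad m=\min\{a+t,\,h-t\},\qquad s=\floor{r/(a+t)}.
\]
Then
\begin{equation}\label{eq:main}
\left(1+\frac{q^{t/m}}{s}\right)^{m}\ \ge\
\frac12\left(1+\frac{gt}{h-1}\right).
\end{equation}
\end{proposition}

\begin{proof}
We have $t\le\ceil{h/3}\le h/2$, so $m\ge t$. Also $t\le r-a$ because
$h\le g(r-a)$, so $s\ge1$.

Choose disjoint subsets of $[r]$: a core of size $a+t-m$, and $m$ blocks of
size $s$. This takes at most $(a+t)s\le r$ elements. For $x\in[s]^m$, let $S_x$
consist of the core and, for each $j\in[m]$, the $x_j$-th element of block $j$.
Then $|S_x|=a+t$ and $|S_x\cup S_y|\le a+t+m\le a+h$. By
Lemma~\ref{lem:spaces}(i), each $V_i(S_x)$ has dimension $t$, and if $x$ and
$y$ agree in exactly $\ell$ positions, then
\begin{equation}\label{eq:dim}
\dim\bigl(V_i(S_x)\cap V_i(S_y)\bigr)=\max\{\ell-(m-t),\,0\}\le\frac{\ell t}{m}.
\end{equation}
The inequality holds because $\ell-\ell t/m=(m-t)\ell/m\le m-t$.

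For independent uniform $x$ and $y$, the $m$ positions agree independently,
each with probability $1/s$. So the number
$K=\E_{x,y}|V_i(S_x)\cap V_i(S_y)|$, which by~\eqref{eq:dim} does not depend on
$i$, satisfies
\[
K\le\E\,q^{\ell t/m}=\left(1-\frac1s+\frac{q^{t/m}}s\right)^m
\le\left(1+\frac{q^{t/m}}s\right)^m.
\]

Say that a hyperplane \emph{serves} group $i$ if it contains some $V_i(S_x)$.
By Lemma~\ref{lem:cover}, a random hyperplane serves at least $g/(2K-1)$ groups
on average. By Lemma~\ref{lem:spaces}(ii), no hyperplane serves more than
$(h-1)/t$ groups. Hence $2K-1\ge gt/(h-1)$, and \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $g\ge3$ we solve~\eqref{eq:main} for $q$. Call its right-hand side
$\lambda$. Since $gt\ge h$, we have $\lambda\ge1+\frac1{2h}$. Since $m\le h$,
it follows that
\[
q^{t/m}\ge s(\lambda^{1/m}-1)\ge cs\lambda^{1/m},
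\qquad\text{where } c=1-\left(1+\tfrac1{2h}\right)^{-1/h}>0.
\]
Moreover $\lambda^{1/t}\ge g/(2h)$: for $t=1$ this is clear from the definition
of $\lambda$, and for $t>1$ we have $g<h$. Finally, $s\ge r/(2(a+h))$ and
$m/t=1+\alpha\le h$. Therefore
\[
q\ge\lambda^{1/t}(cs)^{m/t}
\ge\frac1{2h}\left(\frac{c}{2(a+h)}\right)^{h}g\,r^{1+\alpha}
=\Omega_{a,h}(n\,r^\alpha).
\]

For $g=2$ we have $\alpha\le0$ and $n=2r$, so the classical length bound
$r\le q+a+h-1$ for MDS codes~\cite{MS} suffices. To recall its proof, assume
$r\ge a+h$. By~\eqref{eq:inj}, any $a+h$ columns of the $(a+h)\times r$ matrix
$\left(\begin{smallmatrix}A_1\\B_1\end{smallmatrix}\right)$ are independent.
Modulo the first $a+h-2$ columns, the remaining ones are pairwise independent
vectors of a two-dimensional space, so there are at most $q+1$ of them.
\end{proof}

\section{Maximally recoverable LRCs with two local groups}\label{sec:two}

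Lemma~\ref{lem:cover} also limits the number of hyperplanes that fail to serve
a group. A second group supplies many such hyperplanes.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We may assume $r\ge a+h$. The construction of the sets $S_x$ and
formula~\eqref{eq:dim} used only $1\le t\le\min\{h/2,r-a\}$. Apply them in
group~$1$ with $t=1$, so that $m=\min\{a+1,h-1\}$ and $s=\floor{r/(a+1)}$. The
spaces $V_1(S_x)$ then have pairwise trivial intersections, and so
$K\le1+q/s^m$. By Lemma~\ref{lem:cover}, the fraction of hyperplanes that
contain none of them is at most $1-1/(2K-1)\le2(K-1)\le2q/s^m$. There are at
most $2q^{h-1}$ hyperplanes in all, so at most $4q^h/s^m$ have this property.

Now consider the $\binom{r-a}{h-1}$ sets $T$ with $[a]\subseteq T\subseteq[r]$
and $|T|=a+h-1$. By Lemma~\ref{lem:spaces}, each $V_2(T)$ is a hyperplane that
contains no $V_1(S_x)$. These hyperplanes are distinct. Indeed, if
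$j\in T'\setminus T$, then $V_2([a]\cup\{j\})$ is a one-dimensional subspace of
$V_2(T')$, and it meets $V_2(T)$ trivially by Lemma~\ref{lem:spaces}(i). Hence
\[
4q^h\ge s^m\binom{r-a}{h-1}\ge\Omega_{a,h}\bigl(r^{h+\min\{a,h-2\}}\bigr).
\qedhere
\]
\end{proof}

\section{Open problems}\label{sec:open}

\begin{itemize}
\item For $g=2$, $a=1$ and $h=3$, the optimal field size is at least
$\Omega(n^{4/3})$ by Theorem~\ref{thm:two} and at most $O(n^2)$ by the
construction in~\cite{DG}. What is the right exponent?
\item When $r$ is constant, Theorem~\ref{thm:main} gives only $q=\Omega(n)$.
Our argument does not address the question, raised in~\cite{GGY}, of whether
linear size is always attainable in that regime.
\end{itemize}

\end{document}
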